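\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{icor}[thm]{Corollary}
\newtheorem*{RAI}{Relative Adjunction Inequality}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\uF}{\underline{F}}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\Top}{\Theta_{top}}
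\newcommand{\SxS}{S^1\times S^2}

\title{Knot Floer homology and a relative adjunction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Raoux proved that the $\tau$ invariants of knots satisfy an adjunction inequality in any $4$-dimensional cobordism whose map on $\HFa$ is non-zero. We turn their inequality into an equality. In each homology class we compute the optimal constant in terms of twisted cobordism maps, and we show that no such inequality holds when these maps vanish. The formula is valid whenever the incoming end carries the fundamental group of the cobordism, and it fails for the $4$-torus. As an application, we show that knots with arbitrarily large $\tau$ bound null-homologous disks in the punctured $K3$ surface.
\end{abstract}

\maketitle

\section{Introduction}

The adjunction formula determines the genus of a complex curve from its homology class. For smooth surfaces it weakens to an inequality, and to know that the inequality is optimal one usually needs a complex or symplectic representative. For surfaces with boundary there is a correction term from knot Floer homology. Ozsv\'ath and Szab\'o \cite{FourBall} bounded the genus of a surface in a punctured negative definite $4$-manifold in terms of its homology class and the invariant $\tau$ of its boundary; see also \cite{Ras}. Hedden and Raoux extended this to all cobordisms, using the level $\tau_\alpha(Y,K)$ at which a class $\alpha\in\HFa(Y)$ first appears in the filtration of a knot $K$.

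\begin{RAI}[{\cite[Theorem 1]{HR}}]
Let $W$ be a cobordism from $Y_1$ to $Y_2$ with $F_{W,\ft}(\alpha)=\beta\ne0$. If $\Sigma\subset W$ is a surface joining rationally null-homologous knots $K_1\subset Y_1$ and $K_2\subset Y_2$, then
\begin{equation}\label{eq:HR}
\langle c_1(\ft),[\Sigma]\rangle+[\Sigma]^2+2\big(\tau_\beta(Y_2,K_2)-\tau_\alpha(Y_1,K_1)\big)\le 2g(\Sigma).
\end{equation}
\end{RAI}

This leaves two questions: whether the bound is optimal, and whether the hypothesis $F_{W,\ft}(\alpha)\neq0$ is needed. The second matters because the map vanishes for every twice-punctured closed manifold with $b_2^+>0$, including those with non-zero Seiberg--Witten invariants. We answer both by computing the best possible bound.

To state the result, fix $K_2\subset Y_2$ and a non-zero class $\alpha\in\HFa(Y_1,\s)$. By a \emph{surface} we mean a connected, oriented, smooth, properly embedded $\Sigma\subset W$ with $\partial\Sigma=-L\sqcup K_2$, where $L\subset Y_1$ is a rationally null-homologous link. Everything is pointed, and $\Sigma$ is required to contain the path that joins the basepoints. Following \cite{HR}, we use the knotification $\kappa(L)$ to set
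\[
\tau_\alpha(Y_1,L)=\tau_{\alpha\otimes\Top}\big(Y_1\#^{|L|-1}\SxS,\kappa(L)\big).
\]
Each link comes with a rational Seifert class, fixed once and for all in the case of $K_2$. These classes normalize $\tau$, and they cap off $\Sigma$ to give $[\Sigma]\in H_2(W;\Q)$.

Let $\F=\Z/2\Z$ and let $G_W$ be the image of $H_2(Y_2)$ in $H_2(W,Y_1)$. For $\zeta\in\Lambda^*(H_1(W)/\mathrm{Tor})$ and $\ft$ extending $\s$, the twisted cobordism map gives a class $\uF_{W,\ft}(\zeta\otimes\alpha)\in\HFa(Y_2;\F[G_W])$. With the convention $\tau_0=-\infty$, define
\[
\eta(\ft,\sigma)=\frac{\langle c_1(\ft),\sigma\rangle+\sigma^2}{2},\qquad
T_\alpha(W,K_2,\sigma)=\sup_{\ft,\zeta}\Big\{\tau_{\uF_{W,\ft}(\zeta\otimes\alpha)}(Y_2,K_2)+\eta(\ft,\sigma)\Big\}.
\]

\begin{thm}\label{thm:main}
Let $W$ be a smooth, compact, connected, oriented cobordism between connected $3$-manifolds $Y_1$ and $Y_2$. Let $K_2\subset Y_2$ be a rationally null-homologous knot, let $0\neq\alpha\in\HFa(Y_1,\s)$, and let $\sigma\in H_2(W;\Q)$ be the class of some surface.
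\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every surface in the class $\sigma$ satisfies $T_\alpha(W,K_2,\sigma)\le g(\Sigma)+\tau_\alpha(Y_1,L)$.
\item If $\pi_1(Y_1)\to\pi_1(W)$ is surjective, then
\begin{equation}\label{eq:formula}
\inf_{[\Sigma]=\sigma}\big\{g(\Sigma)+\tau_\alpha(Y_1,L)\big\}=T_\alpha(W,K_2,\sigma).
\end{equation}
The infimum may be taken over surfaces of genus zero, and it is attained unless it equals $-\infty$.
\item If $W$ can be built from $Y_1$ without $1$-handles, then \eqref{eq:formula} holds with the infimum taken over knots $L$ and annuli $\Sigma$.
\end{enumerate}
\end{thm}

Part (a) contains \eqref{eq:HR}: take $\zeta=1$, and note that the augmentation $\F[G_W]\to\F$ is filtered and sends $\uF$ to $F$. The theorem is simplest when both ends are rational homology spheres and there are no $1$-handles, for then neither $\zeta$ nor twisted coefficients appear. It says that exactly one of two things happens in each homology class. Either \eqref{eq:HR} is an equality for some annulus and some $\ft$, or else $F_{W,\ft}(\alpha)=0$ for every $\ft$ and $\tau_\alpha(Y_1,K_1)$ is unbounded below over the annuli in that class.

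The hypothesis on $\pi_1$ cannot be removed, since \eqref{eq:formula} is false for the twice-punctured $4$-torus (Proposition \ref{prop:torus}). It does hold for every $W$ once copies of $\SxS$ are added to $Y_1$ (Remark \ref{rmk:stable}). We do not know whether knots always suffice in (b).

Part (a) is a modest extension of \cite{HR}, and its proof follows the pattern of Zemke's construction of link cobordism maps \cite{ZemLink,ZemGr}. The new content lies in (b) and (c). The later genus bounds that we know of, such as \cite{HR2,MMP,IMT,Bar}, go in the direction of (a). So does Zhu's theorem \cite{Zhu} that a non-zero map on $\HFa$ forces the Floer lasagna module of \cite{Chen} to be non-zero. The left side of \eqref{eq:formula} is an analogue of the lasagna $s$-invariant of Ren and Willis \cite{RW}. The closest precedent for a converse is Hedden's theorem \cite{Hed} that $\tau$ of a twisted Whitehead double of $J\subset S^3$ detects whether the twisting is less than $2\tau(J)$. This is nearly the framing at which the maps of a single $2$-handle attached along $J$ become zero; see \cite{HW} for the exact threshold.

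\subsection{Applications}
The first application is a converse to the inequality of Ozsv\'ath and Szab\'o.

\begin{icor}\label{cor:closed}
Let $X$ be a closed, oriented, smooth $4$-manifold with a handle decomposition without $1$-handles. If $b_2^+(X)>0$, then for every $\sigma\in H_2(X)$ and every $N$ there is a knot $K\subset S^3$ with $\tau(K)\ge N$ that bounds a smooth disk in $X\setminus\mathring B^4$ in the class $\sigma$. Consequently, $b_2^+(X)=0$ if and only if $\tau(K)\le0$ for every knot bounding a null-homologous disk in $X\setminus\mathring B^4$.
\end{icor}

This applies to the $K3$ surface \cite[Section 8.3]{GS}, where earlier results pointed the other way. Knots with a Legendrian representative of positive Thurston--Bennequin number bound no null-homologous disk in $K3$ \cite{IMT}. Baraglia \cite{Bar} proved that $[\Sigma]^2+2\tau(K)\le2g(\Sigma)$ in $K3$ whenever $K$ is quasipositive. Corollary \ref{cor:closed} shows that for general knots this inequality fails by an arbitrarily large amount, in every homology class. Likewise, the term $\nu^+(\overline K)$ in the inequality of Manolescu, Marengon and Piccirillo \cite[Theorem 1.1]{MMP} cannot be replaced by $\tau(\overline K)$ plus a constant.

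The second application describes basic classes in terms of knot traces $X_n(K)$.

\begin{icor}\label{cor:trace}
Let $X$ be a compact, oriented, smooth $4$-manifold with connected, non-empty boundary, built without $1$-handles. Put $\mathcal B(X)=\{c_1(\ft)\mid\uF_{X\setminus\mathring B^4,\ft}(1)\neq0\}$. For every $\sigma\in H_2(X)$,
\[
\sigma^2+\sup_{c\in\mathcal B(X)}\langle c,\sigma\rangle=\inf\big\{2\tau(K)\ \big|\ X_{\sigma^2}(K)\text{ embeds in $X$ and represents }\sigma\big\}.
\]
\end{icor}

Thus the knot traces in $X$ determine the convex hull of $\mathcal B(X)$. Any pair of such manifolds that is distinguished by these convex hulls is also distinguished by the traces that embed in corresponding homology classes.

\medskip
\noindent\textbf{Outline:} Section \ref{sec:background} records what we need from Floer theory. Section \ref{sec:tools} treats cobordisms made of $2$-handles and contains the main work. We prove Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:applications} contains the proofs of the corollaries and the example of the $4$-torus.

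\section{Background on knot Floer homology and cobordism maps}\label{sec:background}

\subsection{The knot complex and $\tau$ invariants}
Let $(\mathcal H,\ba,\bb,w,z)$ be a Heegaard diagram of genus $d$ for a knot $K\subset Y$, weakly admissible with respect to $w$. Let $C^-$ be the free $\F[V]$-module on $\mathbb T_\alpha\cap\mathbb T_\beta$, with differential
\[
\partial\x=\sum_{\y}\ \sum_{\substack{\phi\in\pi_2(\x,\y)\\ \mu(\phi)=1,\ n_w(\phi)=0}}\#\widehat{\mathcal M}(\phi)\,V^{n_z(\phi)}\,\y .
\]
Put $C^\infty=V^{-1}C^-$ and $C^+=C^\infty/C^-$, and write $\HH^\circ(Y,K)$ for the homology of $C^\circ$. These groups are defined whatever the homology class of $K$. Every element of $\HH^+$ is killed by a power of $V$. All polygons that we count have $n_w=0$ and carry the weight $V^{n_z}$.

A \emph{Seifert class} for $K$ is an element of $H_2(Y,K;\Q)$ with boundary $[K]$, for example $1/q$ times a rational Seifert surface of degree $q$. It determines an Alexander grading $A$, which we normalize as in \cite{HR} and extend by $A(V^k\x)=A(\x)+k$. In a $\SpinC$ structure $\s$, the values of $A$ lie in a coset $A(\s)\in\Q/\Z$. For $s\in A(\s)$, setting $V=1$ identifies the degree $s$ part of $C^\infty$ with $\CFa(Y,\s)$, and that of $C^-$ with the subcomplex $\{A\le s\}$. So $\alpha\in\HFa(Y,\s)$ determines a class of degree $s$ in $\HH^\infty$. Write $\alpha[s]$ for its image in $\HH^+$. Then
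\begin{equation}\label{eq:tau}
\tau_\alpha(Y,K)\le s\quad\Longleftrightarrow\quad\alpha[s]=0.
\end{equation}
The same holds with twisted coefficients.

\subsection{Cobordism maps and their properties}
We use the following results. For a framed knot $J\subset Y$, let $Y_k(J)$ denote surgery with framing $k$ more than the given one.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item \emph{Functoriality} \cite{ZemLink}. A $\SpinC$ cobordism $(W,\ft)$ containing an annulus between two knots, decorated by two parallel arcs, induces $\F[V]$-linear maps $F_{W,\ft}$ on $\HH^\circ$. The underlying chain map specializes at $V=1$ to the usual map on $\CFa$. For $2$-handles attached in the knot complement, it is the triangle map. A composite of two such maps is the sum of the maps $F_{W,\ft}$ over those $\ft$ with the given restrictions. This sum has one term if $H_2$ of the middle level maps to zero in $H_2(W,\partial W)$. We write $F_W=\sum_\ft F_{W,\ft}$.

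\item \emph{Connected sums} \cite[Theorem 7.1]{Knots}, \cite{ZemSum}. There is an equivalence
\[
C^-(Y,K)\otimes_{\F[V]}C^-(Z,P)\simeq C^-(Y\#Z,K\#P),
\]
which respects Alexander gradings when they are defined. It is a link cobordism map, so it commutes with the maps of $2$-handles attached to either summand. In particular, blowing up away from the annulus, with $\langle c_1,E\rangle=\pm1$ on the exceptional sphere, does not change $F_{W,\ft}$.

\item \emph{Triangles} \cite[Theorem 9.3]{JZ}. The triangle map of a doubly pointed Heegaard triple, in a given $\SpinC$ structure, is the link cobordism map of the three-ended cobordism $X_{\alpha\beta\gamma}$.

\item \emph{Exactness.} For a framed knot $J\subset Y\setminus K$, the $2$-handle maps, summed over $\SpinC$ structures, form an exact triangle
\[
\HH^\circ(Y,K)\to\HH^\circ(Y_k(J),K)\to\HH^\circ(Y_{k+1}(J),K)\to\HH^\circ(Y,K).
\]
This is \cite[Theorem 4.5]{Double} with the weights $V^{n_z}$ inserted; compare \cite[Section 8]{Knots}. The model counts in that proof are unaffected, because $w$ and $z$ lie in the same region once the $\alpha$ curves are erased.

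\item \emph{Torsion} \cite{AE}. If $K\subset S^3$ has unknotting number at most $N$, then $V^N$ kills the torsion submodule of $\HH^-(S^3,K)$.
\end{enumerate}

\subsection{Twisted coefficients}\label{subsec:twisted}
The maps $\uF_{W,\ft}$ are invariants up to multiplication by $G_W$; see \cite[Theorem 3.8]{Four} and \cite{JM,JZ2}. If the handles of $W$ are attached in order of index, then
\begin{equation}\label{eq:def}
\uF_{W,\ft}(\zeta\otimes\alpha)=F_3\big(\zeta\cdot\uF_{W',\ft}(\alpha\otimes\Top)\big).
\end{equation}
Here $W'$ consists of the $2$-handles, and its outgoing end is $Y'=Y_2\#^k\SxS$. The class $\zeta$ is lifted to $Y'$. The map $F_3$ takes the coefficient of the bottom generator of $\CFa(\#^k\SxS)$ and applies the projection $G_{W'}\to G_W$.

\begin{lemma}\label{lem:three}
For $K_2\subset Y_2$ and $\beta\in\HFa(Y';\F[G_{W'}])$, we have
$\tau_\beta(Y',K_2)=\max_\zeta\tau_{F_3(\zeta\cdot\beta)}(Y_2,K_2)$.
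\end{lemma}

\begin{proof}
Both $F_3$ and the action of $H_1$ are filtered, so the left side is at least the right. Let $t_1,\dots,t_k\in G_{W'}$ be the classes of the attaching spheres, written multiplicatively, so that $G_W=G_{W'}/\langle t_1,\dots,t_k\rangle$. The group $G_{W'}$ is free abelian. After sliding $3$-handles, we may therefore assume that $t_1=\dots=t_r=1$ and that the remaining $t_i$ are independent.

The filtered complex of $Y'$ is the tensor product of $\CFa(Y_2;\F[G_{W'}])$ with the Koszul complex on $1+t_1,\dots,1+t_k$. The Koszul complex on the last $k-r$ elements is a free resolution of $\F[G_W]$. Hence the projection to $\CFa(Y_2;\F[G_W])\otimes\Lambda^*\F^r$ is a quasi-isomorphism on every filtration level. The components of the image of $\beta$ are the classes $F_3(\zeta\cdot\beta)$, where $\zeta$ runs over products of circles dual to the first $r$ spheres. This gives the reverse inequality.
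\end{proof}

The following model handles all $\SpinC$ structures at once. Mark a point on each $\alpha$ curve, and let $a(\psi)\in\Z^d$ record the multiplicities of the boundary of a polygon $\psi$ at these points. Let $\Pi\subset\Z^d$ be the image of the periodic domains of $(\ba,\bb)$, and put $R=\F[\Z^d/\Pi]$. Give each polygon the additional weight $e^{a(\psi)}\in R$. The resulting complexes split into summands, two weighted generators lying in the same summand when a Whitney disk joins them. The summands of $C^\circ(\ba,\bb;R)$ are untwisted complexes, and we fix one that belongs to $\s$.

Consider a triple $(\ba,\bb,\bd)$ and a generator of $(\bb,\bd)$ that is a cycle. Two triangles represent the same $\SpinC$ structure precisely when they differ by Whitney disks at their three corners \cite[Section 8]{HolDisk}. Also, a triply periodic domain with $a=0$ is a periodic domain of $(\bb,\bd)$. It follows that two triangles leaving our fixed summand arrive in the same summand precisely when they represent the same $\SpinC$ structure. So \emph{the triangle map over $R$ is the direct sum of its $\SpinC$ components}. Setting $e^a=1$ in one component gives the corresponding untwisted map. For a surgery triple, the components are the maps $\uF_{W,\ft}$.

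\subsection{The Alexander grading of a triangle}
For the maps on homology, the next formula is due to Zemke \cite{ZemGr}, and to \cite{HHSZ} for rationally null-homologous knots. The sign of the Chern class term depends on orientation conventions, and we follow \cite{HR}. We use triples subordinate to a bouquet for $K\cup J$, with $w$ and $z$ on either side of the meridian of $K$.

\begin{lemma}\label{lem:grading}
Let $W$ be given by $2$-handles along a link $J\subset Y\setminus K$, where $K$ is rationally null-homologous at both ends. If a triangle $\psi$ of the surgery triple $(\ba,\bb,\bd)$ runs from $\x$ to $\y$ and represents $\ft$, then
\[
A(\x)-A(\y)=n_z(\psi)-n_w(\psi)+\eta(\ft,[K\times I]).
\]
Thus $F_{W,\ft}$ and $\uF_{W,\ft}$ lower the Alexander grading by $\eta(\ft,[K\times I])$.
\end{lemma}

\begin{proof}
Put $n=n_z-n_w$. Form $\bb'$ and $\bd'$ by replacing the meridian of $K$ with a longitude. Let $D_1$ and $D_2$ be the cores of the corresponding handles at the two ends, capped by the Seifert classes. The Chern class formula underlying the large surgery theorem \cite{Knots,Rational,HL} says that a triangle $\phi_1$ of $(\ba,\bb,\bb')$ starting at $\x$ satisfies $\eta(\s_w(\phi_1),D_1)=A(\x)-n(\phi_1)$. Similarly, a triangle $\phi_2$ of $(\ba,\bd,\bd')$ starting at $\y$ satisfies $\eta(\s_w(\phi_2),D_2)=A(\y)-n(\phi_2)$.

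Choose $\phi_2$. The rectangle $\psi*\phi_2$ gives a $\SpinC$ structure on the cobordism with handles along both $J$ and $K$. Attaching these in the other order, we represent it by $\phi_1*\psi'$, with $\psi'$ a triangle of $(\ba,\bb',\bd')$. (Isotopies create any generators that are needed.) The two rectangles differ by Whitney disks of $(\ba,\bd')$, periodic domains of $(\ba,\bb)$, and domains with no $\alpha$ boundary. On all of these $n$ vanishes, as it does on $\psi'$. Hence $n(\phi_1)=n(\psi)+n(\phi_2)$. Since $D_1$ is the orthogonal sum of $[K\times I]$ and $D_2$, subtracting the two formulas proves the lemma.
\end{proof}

\section{Assembling the main ingredients}\label{sec:tools}

In this section, $W$ is obtained from $Y\times I$ by attaching $2$-handles along a framed link $J=J_1\cup\dots\cup J_n$. The knot $K\subset Y\setminus J$ is rationally null-homologous in both $Y$ and the outgoing end $Y'$. We fix $\alpha\in\HFa(Y,\s)$ and $s\in A(\s)$ such that
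\begin{equation}\label{eq:hyp}
\tau_{\uF_{W,\ft}(\alpha)}(Y',K)+\eta(\ft,[K\times I])\le s\qquad\text{for all }\ft.
\end{equation}
Our goal is to change the incoming end of the annulus $K\times I$ so that $\tau_\alpha\le s$.

There are two steps. By \eqref{eq:tau} and Lemma \ref{lem:grading}, the hypothesis says that the twisted maps kill $\alpha[s]$. We first show that this vanishing has room to spare: if each $J_i$ is replaced by a long cable, the framings can be lowered by two and $\alpha[s]$ is still killed. The exact triangle then writes $\alpha[s]$ as the image of a class in $\HH^+$, which is annihilated by some power $V^N$. In the second step we band $K$ to satellites of the cables, chosen so as to multiply that class by $V^N$.

\subsection{A vanishing result for wound triples}
Choose a surgery triple $(\ba,\bb,\bd)$ for $W$. For $i\le n$, the curve $\beta_i=\mu_i$ is the meridian of $J_i$ and $\delta_i=\lambda_i$ is its framing curve. The other $\delta_k$ are small Hamiltonian translates of the $\beta_k$. Since $\lambda_i$ is a meridian of the dual link, we may stabilize so that it meets $\alpha_i$ once and misses the other $\alpha$ curves. Call $(\ba,\bb\cup\lambda_1\cup\dots\cup\lambda_n)$ the \emph{reduced diagram}. By winding the $\alpha$ curves along dual curves disjoint from the $\lambda_i$, we arrange that each of its non-zero periodic domains has multiplicities of both signs.

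Fix a thin neighborhood $\mathcal N$ of $\bb\cup\bigcup\lambda_i$ that contains $\bd$ and misses $w$ and $z$. Let $\mathcal A_i\subset\mathcal N$ be an annulus around $\lambda_i$, crossed by $\alpha_i$ and $\mu_i$ in disjoint arcs. Let $\ell_i$ be a third spanning arc, disjoint from these, with ends on $\partial\mathcal N$. For $m\ge2$, twist a parallel copy of $\mu_i$ a total of $m$ times in $\mathcal A_i$, with turns on both sides of $\lambda_i$, to get a curve
\[
\gamma_i=m\lambda_i-\mu_i .
\]
Complete these curves to a tuple $\bg\subset\mathcal N$ by translates of the other $\beta_k$. Then $(\ba,\bg,\bd)$ is the standard diagram for large positive surgery on the dual link in $Y'$.

The arc $\ell_i$ cuts $\gamma_i$ into $m$ pieces. Label them consecutively by $\Z/m$, giving the label $0$ to the piece that leaves $\mathcal A_i$. Every point of $\mathbb T_\gamma$ away from the $\ell_i$ now has a \emph{position} in $(\Z/m)^n$. The \emph{depth} of a position is the smallest distance from one of its coordinates to $0$. Each piece meets $\mu_i$ once, so $\mathbb T_\beta\cap\mathbb T_\gamma$ has one top generator $\Theta_j$ in each position $j$. These generators are cycles. There is one in each torsion $\SpinC$ structure of
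\[
Y_{\beta\gamma}=(\#^nL_m)\,\#\,(\#^{d-n}\SxS),
\]
where $L_m$ is a lens space of order $m$, and $j_i$ records the restriction to the $i$th summand. Let $f_j$ be the triangle map with input $\Theta_j$.

\begin{lemma}\label{lem:wind}
There is a constant $c$, independent of $m$, such that if $j$ has depth greater than $c$, then every $\SpinC$ component of $f_j$ kills $\alpha[s]\in\HH^+(Y,K)$.
\end{lemma}

\begin{proof}
By Subsection \ref{subsec:twisted}, it suffices to show that $f_j$ kills $\alpha[s]$ over $R$. Let $\xi$ be a cycle representing $\alpha[s]$ in the fixed summand of $C^+(\ba,\bb;R)$.

\emph{Step 1: a null-homology that does not depend on $m$.} By \eqref{eq:hyp}, the triangle map of $(\ba,\bb,\bd)$ over $R$ takes $\xi$ to a boundary. Introduce variables $t=(t_1,\dots,t_n)$, and give each polygon the further weight $t^{k}$, where $k_i$ is the signed number of times its $\delta$ edge crosses $\ell_i$. Let $F$ be the resulting triangle map.

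In a summand that receives triangles, each weighted generator is the output of a triangle from a fixed input. This triangle is unique up to periodic domains of $(\ba,\bb)$ and $(\bb,\bd)$, whose boundaries do not involve the $\lambda_i$. So its exponent $k$ is well defined. Multiplying each weighted generator by its $t^k$ gives a chain map that carries the old triangle map to $F$. Therefore
\[
F(\xi)=\partial\omega\qquad\text{for some }\omega\in C^+(\ba,\bd;R[t^{\pm1}]).
\]
From now on set $t_i^m=1$, and say that $t^p\x$ has position $p$. Let $p_0$ be the position of the top generator $\Theta_{\gamma\delta}$. Let $\Psi$ be $t^{p_0}$ times the triangle map of $(\ba,\bg,\bd)$, and let $H_j$ be $t^{p_0}$ times the rectangle map with inputs $\Theta_j$ and $\Theta_{\gamma\delta}$.

\emph{Step 2: positions move a bounded amount.} Assign positive areas to the regions of the reduced diagram so that all its periodic domains have area zero \cite[Lemma 4.12]{HolDisk}. Collapsing $\mathcal N$ onto its core sends the domain of a polygon $\psi$ to a domain $\bar\psi$ of the reduced diagram, with the same multiplicities outside $\mathcal N$. The generators involving $\ba$ collapse into a finite set that does not depend on $m$. Two domains with the same collapsed endpoints differ by a periodic domain. So there is a function $\mathcal E$ on this finite set such that
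\[
\operatorname{Area}(\bar\psi)=\mathcal E(\text{input})-\mathcal E(\text{output}).
\]
Hence the multiplicities of non-negative polygons outside $\mathcal N$ are bounded by a constant $B$ that does not depend on $m$. Enlarge $B$ so that it also bounds the exponents of $t$ in $\omega$. The same argument shows that the quadruple is weakly admissible, because the non-zero periodic domains supported in $\mathcal N$ have both signs.

The edges of $\psi$ other than the $\alpha$ edge form a path from its input to its output. The intersection number of this path with $\ell_i$ is the difference of the multiplicities of $\psi$ at the ends of $\ell_i$, so it is at most $B$ in absolute value. Only the $\gamma$ and $\delta$ edges contribute. The former changes the position along $\gamma_i$, and the latter changes the exponent of $t_i$. Consequently:
\begin{itemize}
\item $\Psi$ and the differential of $C^+(\ba,\bg;R)$ change each coordinate of the position by at most $B$;
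\item the images of $f_j$ and $H_j$ have positions within $B$ of $j$ in each coordinate.
\end{itemize}
A triangle of $(\bb,\bg,\bd)$ that misses $w$ is supported in $\mathcal N$. So the same count shows that the product of $\Theta_j$ with $t^{p_0}\Theta_{\gamma\delta}$ is $\varepsilon\,t^j\Theta_{\beta\delta}$ for some $\varepsilon\in\F$. Associativity now gives
\begin{equation}\label{eq:assoc}
\Psi f_j(\xi)=\partial y,\qquad y=\varepsilon\,t^j\omega+H_j(\xi),
\end{equation}
and all positions in $y$ are within $B$ of $j$.

\emph{Step 3: inverting $\Psi$.} Call a generator \emph{inner} if its position has positive depth. The inner generators of $\mathbb T_\alpha\cap\mathbb T_\gamma$ are the points $\x^p$ of position $p$ near the generators $\x\in\mathbb T_\alpha\cap\mathbb T_\delta$. As in the proof of the large surgery theorem \cite[Section 4]{Knots}, there is a small triangle from $\x^p$ to $\x$. It has a unique holomorphic representative, and it is the only non-negative triangle from $\x^p$ supported in $\mathcal N$. It contributes $t^p\x$, times a unit of $R$.

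So on inner chains $\Psi=\iota+\Psi'$, where $\iota$ is an isomorphism onto the inner chains of the target that preserves position and $\mathcal E$, and $\Psi'$ strictly lowers $\mathcal E$. In particular $\Psi$ is injective on inner chains.

Let $k_0$ be the number of values of $\mathcal E$, and put $c=(k_0+1)B$. If $j$ has depth greater than $c$, then by Step 2 each term of
\[
\tilde y=\sum_{k=0}^{k_0-1}(\iota^{-1}\Psi')^k\iota^{-1}y
\]
is defined, and both $\tilde y$ and $\partial\tilde y$ are inner. The sum telescopes to give $\Psi\tilde y=y$. By \eqref{eq:assoc}, $\Psi$ kills the inner chain $f_j(\xi)+\partial\tilde y$. Therefore $f_j(\xi)=\partial\tilde y$.
\end{proof}

\subsection{Cabling the attaching link}
For a framed link $J'\subset Y\setminus K$, let $W(J')$ be its $2$-handle cobordism. Let $W(J'-2)$ be the cobordism with every framing lowered by two. The cables used below are those that Yasui \cite{Yas} used to produce Legendrian knots with unexpectedly large framings.

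\begin{prop}\label{prop:cable}
Assume \eqref{eq:hyp}. There is a framed link $J'\subset\nu(J)$ such that $W(J')$ embeds in $W$, with its handles disjoint from $K\times I$, and $F_{W(J'-2)}(\alpha[s])=0$.
\end{prop}

\begin{proof}
Let $J_i'\subset\nu(J_i)$ be a copy of $\gamma_i$. Let $W_r$ be the cobordism given by handles along all the $J_i'$, with framing $r$ more than the one induced by the torus. In the boundary of the $i$th handle of $W$, the curve $J_i'$ is an unknot. It therefore bounds a disk in that handle, and the disk framing is $m$ more than the torus framing. Give $J'$ this framing. Then $W(J')=W_m$ embeds as required, and $W(J'-2)=W_{m-2}$.

\emph{Choice of $m$.} Let $M=Y\setminus\nu(J)$. The kernel of $H_1(\partial M;\Q)\to H_1(M;\Q)$ is isotropic. So if it contains $\sum v_i(\lambda_i-\mu_i/m)$ and $\sum v_i'(\lambda_i-\mu_i/m')$ with $m\neq m'$, then $v$ and $v'$ are orthogonal in $\Q^n$. Hence, for all but at most $n$ values of $m$, the $\gamma_i$ are independent in $H_1(M;\Q)$, and $H_2(M)\to H_2(Y_{\alpha\gamma})$ is surjective. Fix such an $m$ with $m\ge2c+3$.

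\emph{The cobordism $W_0$.} The manifold $X_{\alpha\beta\gamma}$ is built from $Y\times I$ by attaching $2$-handles along all the curves of $\bg$, with the surface framing, and then one separating $3$-handle. The first $n$ of these handles form $W_0$, whose outgoing end is $Y_{\alpha\gamma}\#^n(-L_m)$. The other $d-n$ are attached along a split $0$-framed unlink. The restriction of any $\ft'\in\SpinC(W_0)$ to the lens space summands determines a position $j(\ft')$. We claim that
\begin{equation}\label{eq:claim}
F_{W_0,\ft'}(\alpha[s])=0\qquad\text{if $j(\ft')$ has depth greater than $c$.}
\end{equation}

Let $Q$ be a boundary sum of negative definite linear plumbings with boundary $\#^nL_m$. By \cite{Plumbed}, each $\SpinC$ structure on $\partial Q$ has an extension for which the punctured $Q$ induces an isomorphism on $\HFa$, whether it is read from $S^3$ to $\partial Q$ or from $-\partial Q$ to $S^3$. Fill the end $Y_{\beta\gamma}$ of $X_{\alpha\beta\gamma}$ with $Q\,\natural\,(\natural^{d-n}S^1\times B^3)$, capping the unknot there with a disk, and call the result $U$. The new $3$- and $4$-handles cancel the trivial $2$-handles and the separating $3$-handle. So $U$ is $W_0$ followed by the $2$-handles of $Q$, turned upside down and attached to the lens space summands.

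Extend $\ft'$ to $\fu\in\SpinC(U)$ using the extension over $Q$ just described. By (F1) and (F2), $F_{U,\fu}$ is $F_{W_0,\ft'}$ followed by an isomorphism. On the other hand, the filling contributes the generator $\Theta_{j(\ft')}$. So by (F1) and (F3), $F_{U,\fu}$ is a $\SpinC$ component of $f_{j(\ft')}$. In both decompositions the composition law has a single term. Lemma \ref{lem:wind} now proves \eqref{eq:claim}.

\emph{Raising the framing.} Attach handles to $W_0$ along $m-2$ meridians of each $J_i'$, all with framing $-1$. The result is a blow-up of $W_{m-2}$, with exceptional spheres $E_{i,k}$. Given $\ft\in\SpinC(W_{m-2})$, choose any extension with $\langle c_1,E_{i,k}\rangle=\pm1$, and let $\ft'$ be its restriction to $W_0$. By (F2), the extension induces the map $F_{W_{m-2},\ft}$. By the choice of $m$, every class in $H_2$ of the outgoing end of $W_0$ is homologous to a class in $Y$. So the composition law has a single term, and $F_{W_{m-2},\ft}$ factors through $F_{W_0,\ft'}$.

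Switching the sign on $E_{i,k}$ changes the $\SpinC$ structure on the outgoing end of $W_0$ by the meridian of $J_i'$. The component of this meridian in the $i$th lens space is represented by a curve on the torus that meets $\gamma_i$ once. It therefore generates $H_1(L_m)$, while the components in the other lens spaces vanish. So as the number of positive signs runs from $0$ to $m-2$, the coordinate $j_i(\ft')$ takes $m-1$ different values. Only $2c+1<m-1$ residues lie within $c$ of zero. We can thus choose the signs, separately for each $i$, so that \eqref{eq:claim} applies. Hence $F_{W_{m-2},\ft}(\alpha[s])=0$ for every $\ft$.
\end{proof}

\subsection{A family of patterns}
For a knot $P\subset S^1\times D^2$, let $P^{(k)}\subset S^3$ be its image when the solid torus is embedded along an unknot with framing $k$. The following patterns generalize the negative Whitehead pattern, which is the case $N=1$.

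\begin{lemma}\label{lem:pattern}
For each $N\ge1$ there is a knot $P_N$, bounding a Seifert surface $S_N\subset S^1\times D^2$, such that $P_N^{(0)}$ is slice, $\tau(P_N^{(1)})=-N$, and $P_N^{(2)}$ has unknotting number at most $N$.
\end{lemma}

\begin{proof}
View $S^1\times D^2$ as a standard neighborhood of the Legendrian unknot with $\mathrm{tb}=-1$, framed by the contact planes. Take $N$ parallel Legendrian copies of the core, and join them by $N-1$ Legendrian arcs to form a connected graph. Its ribbon consists of $N$ annuli joined by bands. Plumb a small positive Hopf band along a spanning arc of each annulus. The result has genus $N$ and connected boundary. In $S^3$ it is a quasipositive surface \cite{BI,Rud}, so its boundary has $\tau=N$ \cite{Liv}. Let $S_N$ be its image under a reflection of $D^2$, and let $P_N=\partial S_N$. Then $\tau(P_N^{(1)})=-N$.

With framing $0$, the cores of the $N$ annuli form a $0$-framed unlink. Surgering $S_N$ along them in $B^4$ gives a slice disk. With any framing, one crossing change untwists a Hopf band, and this has the same effect on the boundary as cutting the corresponding annulus. After $N$ such changes the knot bounds a disk in $S^3$.
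\end{proof}

Let $Z=\SxS$ be $0$-surgery on an unknot $u$. Place $P_N$ in a neighborhood of one $0$-framed meridian of $u$, and let $b$ be another $0$-framed meridian. We use $S_N$ to fix Alexander gradings. Let $\theta_\pm$ be the generators of $\HFa(Z)$.

Surgery on $b$ with framing $k=1,2$ changes the coefficient of $u$ to $-1/k$. Thus $(Z_k(b),P_N)=(S^3,P_N^{(k)})$, and (F4) gives an exact sequence
\[
\HH^-(Z,P_N)\xrightarrow{\ F_b\ }\HH^-(S^3,P_N^{(1)})\xrightarrow{\ h\ }\HH^-(S^3,P_N^{(2)}).
\]

\begin{lemma}\label{lem:theta}
There is a class $\vartheta_N\in\HH^-(Z,P_N)$ whose image in $\HH^\infty$ is $\theta_+$ in Alexander grading $0$, and such that $F_b(\vartheta_N)$ is divisible by $V^N$.
\end{lemma}

\begin{proof}
Let $v\in\HH^-(S^3,P_N^{(1)})$ be a homogeneous non-torsion class with $A(v)=-N$. The handle along $b$ cancels a $1$-handle, so at $V=1$ the map $F_b$ sends $\theta_+$ to $1$ and $\theta_-$ to $0$. In particular $F_b$ is surjective on $\HH^\infty$, which makes $h(v)$ a torsion class. By (F5), $h(V^Nv)=0$. So $V^Nv=F_b(\vartheta_N)$ for some $\vartheta_N$.

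Since $S_N$ misses $b$, the map $F_b$ preserves $A$ by Lemma \ref{lem:grading}. In each $\SpinC$ structure it is also homogeneous for the Maslov grading modulo $2$. We may therefore discard the components of $\vartheta_N$ that have $A\neq0$ or the wrong parity. The components in non-torsion $\SpinC$ structures die in $\HH^\infty$. So the image of $\vartheta_N$ in $\HH^\infty$ is a multiple of $\theta_+$, and it is non-zero because $v$ is not torsion.
\end{proof}

\subsection{Lowering $\tau$ by band sums}
Let $K$ be any knot in any $3$-manifold $Y$. Let $J$ be a framed knot in its complement, joined by an arc to $K$ near the basepoint. In $(Y\#Z,K\#P_N)$, band $J$ to $b$ along this arc, and attach a $2$-handle along $J\#b$ with the framing of $J$. Sliding $P_N$ over this handle and cancelling with $u$ identifies the outgoing end with $(Y,K\#P_N(J))$. Here $K\#P_N(J)$ denotes a band sum of $K$ with the satellite $P_N(J)\subset\nu(J)$. Define
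\[
\rho_N\colon\HH^\circ(Y,K)\to\HH^\circ(Y,K\#P_N(J)),\qquad\rho_N(x)=F_{J\#b}(x\otimes\vartheta_N).
\]
The construction takes place near $J$ and the arc. By (F1) and (F2), $\rho_N$ commutes with the maps of $2$-handles attached elsewhere.

\begin{lemma}\label{lem:rho}
The maps $\rho_N$ have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $K$ is rationally null-homologous, then $\rho_N(\alpha[s])=\alpha[s]$, where the new Seifert class is the old one plus $S_N$.
\item If $x\in\HH^+(Y,K)$ maps to zero in $\HH^+(Y_{-2}(J),K)$, then $\rho_N(x)=0$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to compute in $\HH^\infty$, where $\vartheta_N=\theta_+$. At $V=1$, the map $\rho_N$ is then induced by a cancelling pair of $1$- and $2$-handles, so it is the identity. The class of the annulus in the $2$-handle cobordism vanishes in $H_2(Y\times I;\Q)$, so it is a multiple of the sphere in $Z$. Hence $\eta=0$, and $\rho_N$ preserves $A$ by Lemma \ref{lem:grading}.

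For (ii), let $a$ be a $0$-framed meridian of $J$, viewed in $Y_{-1}(J)$. The handle along $a$ gives the third map of the exact triangle. So $x=F_a(y)$ for some $y\in\HH^+(Y_{-1}(J),K)$. Take $N$ so large that $V^Ny=0$.

In $Y_{-1}(J)\#Z$, let $b'$ be the band sum of $b$ with a meridian of $a$, along the same arc as before, and give it framing $+1$. We attach handles along $a$ and $b'$ in both orders. Attaching $a$ first returns us to $Y\#Z$. There a slide over $J$ turns the $0$-framed meridian of $a$ into a copy of $J$ with framing $-1$. So $b'$ becomes $J\#b$ with the framing of $J$, and the composite sends $y\otimes\vartheta_N$ to $\rho_N(x)$.

If we attach $b'$ first, then in the absence of $a$ it is isotopic to $b$ with framing $+1$. Write $F_b(\vartheta_N)=V^Nv$, and let $F'$ be the map of the remaining handle. By (F1) and (F2),
\[
\rho_N(x)=F'\big(y\otimes F_b(\vartheta_N)\big)=F'(V^Ny\otimes v)=0.\qedhere
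\]
\end{proof}

\begin{prop}\label{prop:two}
Assume \eqref{eq:hyp}. There is a knot $K'\subset Y$ with $\tau_\alpha(Y,K')\le s$ that is joined to $K\subset Y'$ by an annulus in $W$ in the class $[K\times I]$.
\end{prop}

\begin{proof}
Take $J'$ from Proposition \ref{prop:cable}, and join its components to $K$ by disjoint arcs. Write $F_{W(J'-2)}=\varphi_n\cdots\varphi_1$, with one factor for each handle. The class $\varphi_{n-1}\cdots\varphi_1(\alpha[s])$ is killed by $\varphi_n$. By Lemma \ref{lem:rho}(ii), it is also killed by the map $\rho_{N_n}$ associated to $J_n'$, for some $N_n$. Since this map commutes with the other $\varphi_i$, Lemma \ref{lem:rho}(i) shows that $\varphi_{n-1}\cdots\varphi_1$ kills the class $\alpha[s]$ of the knot $K\#P_{N_n}(J_n')$. Repeating the argument $n$ times gives a knot
\[
K'=K\#P_{N_n}(J_n')\#\cdots\#P_{N_1}(J_1')
\]
for which $\alpha[s]=0$. By \eqref{eq:tau}, $\tau_\alpha(Y,K')\le s$.

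To build the annulus, undo the band sums in a collar of $Y$ and continue along $K\times I$. Each $P_{N_i}(J_i')$ lies in the boundary of a handle of $W(J')\subset W$, where it is slice by Lemma \ref{lem:pattern}. Cap it with a disk in that handle. This disk and $S_{N_i}$ together lie in a $4$-ball, so the homology class is unchanged.
\end{proof}

\section{Proof of the relative adjunction formula}\label{sec:proof}

We prove the three parts of Theorem \ref{thm:main} in the order (a), (c), (b). Write $T=T_\alpha(W,K_2,\sigma)$, and let $\Gamma$ be the path between the basepoints.

\begin{proof}[Proof of (a)]
Let $g=g(\Sigma)$. Choose disjoint arcs in $\Sigma\setminus\Gamma$, with endpoints on $L$, that cut $\Sigma$ into an annulus. We take $|L|-1$ of them to join the components of $L$, and the other $2g$ to have their endpoints in one short interval. A neighborhood of $Y_1$ and the arcs is a $1$-handle cobordism that meets $\Sigma$ in a collar of $L$ together with bands. Its outgoing knot is $K_1=\kappa(L)\#B_g$, where $B_g\subset\#^{2g}\SxS$ has a Seifert surface of genus $g$. By (F2) and the genus bound \cite[Theorem 5.1]{Knots},
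\[
\tau_{\alpha\otimes\Top}(K_1)\le\tau_\alpha(Y_1,L)+g.
\]
Push the bands into the outgoing end to define the Seifert class of $K_1$. Then the remaining annulus represents $\sigma$.

A neighborhood of this annulus is a product. So the rest of $W$ is built from $1$-, $2$- and $3$-handles attached in the complement of $K_1$, with $\Gamma$ vertical. Compute $\uF_{W,\ft}$ by \eqref{eq:def} in this decomposition. The further $1$-handles do not change $\tau$. By Lemma \ref{lem:grading}, the $2$-handles lower it by at least $\eta(\ft,\sigma)$. By Lemma \ref{lem:three}, the action of $\zeta$ and the $3$-handles do not raise it. Hence
\[
\tau_{\uF_{W,\ft}(\zeta\otimes\alpha)}(Y_2,K_2)+\eta(\ft,\sigma)\le\tau_\alpha(Y_1,L)+g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (c)]
Write $W$ as a $2$-handle cobordism $W'$ followed by $3$-handles. By general position, $K_2$ flows down to a knot $K\subset Y_1$ that misses the attaching link. The map $\pi_1(Y_1)\to\pi_1(W)$ is surjective, and homotopic arcs in $W$ are isotopic. So we may assume that $\Gamma$ is a flow line on $K\times I$.

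Let $\Sigma$ be a surface in the class $\sigma$. The difference between $\Sigma$ and $K\times I$ is an element of $H_2(W,Y_1)$. This group is generated by the cores of the $2$-handles, so sliding $K$ over these handles makes the difference zero. Then $K$ is rationally null-homologous, and it has a Seifert class for which $[K\times I]=\sigma$.

A $\SpinC$ structure on $W'$ that does not extend over the $3$-handles induces the zero map. So Lemma \ref{lem:three} gives
\[
T=\sup_{\ft\in\SpinC(W')}\big\{\tau_{\uF_{W',\ft}(\alpha)}(Y',K)+\eta(\ft,[K\times I])\big\}.
\]
By Lemma \ref{lem:grading} the finite terms lie in the coset $A(\s)$, and by (a) they are bounded above. If $T$ is finite, put $s=T\in A(\s)$. Otherwise let $s$ be any element of $A(\s)$. In both cases \eqref{eq:hyp} holds for $W'$. Proposition \ref{prop:two} gives an annulus in the class $\sigma$ whose incoming knot has $\tau_\alpha\le s$. Together with (a), this proves (c).
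\end{proof}

\begin{remark}\label{rmk:stable}
For an arbitrary $W$, write $W=W^-\cup W^+$, where $W^-$ consists of the $1$-handles. Any surface can be moved off their cores, so $\sigma$ lifts to the class $\sigma^+$ of a surface in $W^+$. By \eqref{eq:def}, $T=T_{\alpha\otimes\Top}(W^+,K_2,\sigma^+)$. Part (c) therefore computes $T$ for every cobordism, as an infimum over knots in $Y_1\#^k\SxS$.
\end{remark}

\begin{proof}[Proof of (b)]
Let $r\ge T$ be a real number. By Remark \ref{rmk:stable}, there is an annulus $\Sigma^+\subset W^+$ in the class $\sigma^+$ whose incoming knot satisfies $\tau_{\alpha\otimes\Top}(K')\le r$.

Since $\pi_1(Y_1)\to\pi_1(W)$ is surjective, the cores of the $1$-handles can be isotoped, relative to their endpoints and in the complement of $\Gamma$, to pushed-in copies of disjoint arcs in $Y_1$. Hence $W^-$ lies in a collar $C$ of $Y_1$, obtained from $W^-$ by adding cancelling $2$-handles inside $W^+$. Make their cores transverse to $\Sigma^+$, and make the handles thin. Then $\Sigma^+\cap C$ consists of a collar of $K'$ and some parallel copies of the cocores. Identify the closure of $W\setminus C$ with $W$. The part of $\Sigma^+$ that it contains is a connected planar surface $\Sigma$, running from a link $L\subset Y_1$ to $K_2$. Give $L$ the Seifert class obtained from that of $K'$ by adding $\Sigma^+\cap C$ and projecting $C$ to $Y_1$. Then $[\Sigma]=\sigma$.

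Let $E$ be the cobordism made of the cancelling $2$-handles, followed by the $1$-handles used to knotify $L$. In $E$, the surface $\Sigma^+\cap C$ and the knotifying bands form an annulus from $K'$ to $\kappa(L)$. Its class vanishes in $W^-\cup E$, so it is a combination of the belt spheres of $W^-$. In the $\SpinC$ structure induced by $\s$, we thus have $\eta=0$ and $F_E(\alpha\otimes\Top)=\alpha\otimes\Top$. Applying (a) to $E$ gives
\[
\tau_\alpha(Y_1,L)\le\tau_{\alpha\otimes\Top}(K')\le r.
\]
Together with (a) for $W$, this proves (b).
\end{proof}

\section{Applications and examples}\label{sec:applications}

\subsection{Closed manifolds and knot traces}
Let $W$ be a closed $4$-manifold with $b_2^+>0$, with two balls removed. Then $G_W=0$. The maps induced by $W$ on $HF^\infty$ vanish \cite[Lemma 8.2]{Four}. This remains true with $\zeta$ inserted, since the maps factor through those of the union of the $1$- and $2$-handles. Now $HF^-(S^3)$ injects into $HF^\infty(S^3)$ and surjects onto $\HFa(S^3)$. So the maps on $\HFa$ vanish as well, and
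\begin{equation}\label{eq:vanish}
T_1(W,K_2,\sigma)=-\infty\qquad\text{for all $K_2$ and $\sigma$.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Remove the $0$- and $4$-handles of $X$, and let $K_2$ be the unknot. By \eqref{eq:vanish} and Theorem \ref{thm:main}(c), there is an annulus in the class $\sigma$ whose incoming knot has $\tau(K_1)\le-N$. Cap $K_2$ with a disk in the $4$-handle. With the boundary orientation, the resulting disk is bounded by the reversed mirror image of $K_1$, which has $\tau\ge N$. The last statement follows from this and \cite[Theorem 1.1]{FourBall}.
\end{proof}

If $X$ is only assumed to be simply connected, Theorem \ref{thm:main}(b) gives the same unbounded failure with links and connected planar surfaces in place of knots and disks.

\begin{proof}[Proof of Corollary \ref{cor:trace}]
Let $W=X\setminus\mathring B^4$ and let $K_2\subset\partial X$ be the unknot. Then $H_1(W)=0$, and every non-zero class $\beta$ has $\tau_\beta(K_2)=0$. So the left side of the formula is $2T_1(W,K_2,\sigma)$. An annulus from $K$ to $K_2$ in the class $\sigma$ caps off to a disk. A neighborhood of this disk together with $B^4$ is an embedded copy of $X_{\sigma^2}(K)$. Conversely, the core disk of an embedded trace can be tubed to $\partial X$ to give such an annulus. Now apply Theorem \ref{thm:main}(c).
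\end{proof}

\subsection{The $4$-torus}
It is observed in \cite[Section 2]{MMP}, by passing to covers, that a knot which is slice in $T^4$ is slice in $S^4$. An averaged form of that argument applies to surfaces of any genus.

\begin{prop}\label{prop:torus}
Let $W$ be $T^4$ with two balls removed, let $K_2$ be the unknot, and let $\sigma=0$. Then the left side of \eqref{eq:formula} is $0$ and the right side is $-\infty$.
\end{prop}

\begin{proof}
The right side is given by \eqref{eq:vanish}, and a trivial annulus shows that the left side is at most $0$. Let $\Sigma$ be a null-homologous surface of genus $g$ with incoming link $L\subset\partial B_1$, and write $\tau(L)=\tau_1(S^3,L)$. Cap $K_2$ with a disk, and cap $L$ with a surface in the ball $B_1$. The resulting closed surface bounds a compact oriented $3$-manifold $M\subset T^4$.

Place the coordinate subtori so that they miss $B_1$ and are transverse to $M$ and $\partial M$. Let $\widetilde M\subset\mathbb R^4$ be the preimage of $M$, and let $Q_k=[0,k]^4$. Round the corners of $\partial(\widetilde M\cap Q_k)$ and remove the $k^4$ lifts of $B_1$. We obtain a surface $\Sigma_k$ bounded by $k^4$ copies of $L$. Its intersection with $\partial Q_k$ has $O(k^3)$ cells, so
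\[
\chi(\Sigma_k)=k^4(2-2g-|L|)+O(k^3).
\]
Only $O(k^3)$ components meet $\partial Q_k$. Each of the others is a finite cover of $\Sigma$ with $K_2$ capped off, and so has at least $|L|$ boundary circles. There are thus at most $k^4+O(k^3)$ components, and their total genus is at most $k^4g+O(k^3)$.

Tube the components together, and join the $k^4$ balls along a tree of arcs in the surface. After puncturing, this gives a surface in $S^3\times I$ of the same total genus, from a connected sum of $k^4$ copies of $L$ to the unknot. The invariant $\tau$ of links is additive under connected sum \cite[Section 5.3]{HR}. So Theorem \ref{thm:main}(a) gives
\[
0\le k^4\big(g+\tau(L)\big)+O(k^3).
\]
Letting $k\to\infty$ shows that $g+\tau(L)\ge0$.
\end{proof}

\end{document}
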